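\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{The hard-to-soft edge transition\\ for perturbed polynomial ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a positive-definite random matrix whose eigenvalues form a polynomial ensemble, and let $H$ be an independent GUE matrix. We obtain the limit of the correlation kernel of $M+\e H$ at the left edge in the sub-critical, critical and super-critical regimes, assuming only that the kernel of $M$ has a hard edge scaling limit. The Airy kernel appears in the whole super-critical regime if and only if the hard edge kernel has infinite trace. This removes the growth hypothesis from a result of Claeys and Doeraene, and settles the super-critical case, which they proved for Laguerre ensembles and left open for products of Ginibre matrices. The Airy approximation comes with an error bound of optimal order, uniform over all polynomial ensembles on the half line. We also show that the same transition occurs when $H$ is a Haar rotated deterministic matrix subject only to a bound on its norm.
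\end{abstract}

\section{Introduction}

The smallest eigenvalues of a positive-definite random matrix are often pressed against the origin, and additive Hermitian noise lets them move past it. Our aim is to find their local statistics for every strength of the noise. The basic model is
\[
S=M+\e H,\qquad \e>0,
\]
where $H$ is an $n\times n$ GUE matrix, with density proportional to $e^{-\frac n2\Tr H^2}$, and $M$ is independent of $H$. The eigenvalues of $M$ are assumed to form a polynomial ensemble on the half line, so that their density is
\begin{equation}\label{PE}
\frac1{Z_n}\Delta(x)\det[f_{k-1}(x_j)]_{j,k=1}^n,\qquad \Delta(x)=\prod_{j<k}(x_k-x_j),\qquad x_1,\dots,x_n\ge0,
\end{equation}
with $x^jf_k(x)$ integrable for $0\le j,k<n$. The correlation kernel is $K_n(x,y)=\sum_{j<n}p_j(x)q_j(y)$, where $p_j$ is a polynomial of degree $j$, $q_j$ lies in the span of $f_0,\dots,f_{n-1}$, and $\int p_jq_k=\delta_{jk}$. By \cite[Theorem 2.3]{CKW}, the eigenvalues of $S$ are determinantal with kernel
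\begin{equation}\label{KS}
K_n^S(x,y)=\frac1{2\pi i t}\int_{i\R}\int_0^\infty K_n(z,v)\,e^{\frac{(z-x)^2-(v-y)^2}{2t}}\,dv\,dz,\qquad t=\frac{\e^2}n .
\end{equation}

Claeys and Doeraene \cite{CD} found a transition in this model. If the smallest eigenvalues of $M$ are of order $1/c_n$, it is governed by
\[
\sigma_n=c_n\e_n/\sqrt n .
\]
They computed the limit of $K_n^S$ for $\sigma_n\to0$ and for $\sigma_n\to\sigma>0$ under two hypotheses \cite[Lemma 1.2]{CD}: a scaling limit for $K_n$, and a bound
\begin{equation}\label{growth}
|K_n(z,v)|\le Cv^{-\beta}c_n^{1-\beta}e^{Cc_n(|z|+v)}\qquad\text{on } i\R\times(0,\infty).
\end{equation}
For $\sigma_n\to\infty$ and $\e_n\to0$ they obtained the Airy kernel for the Laguerre weights $x^\alpha e^{-nx^k}$ \cite[Theorem 2.1]{CD}. That proof needs Riemann--Hilbert asymptotics for $K_n$, and for products of Ginibre matrices the same limit was predicted but not proved. We will see that neither \eqref{growth} nor such asymptotics are needed.

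\subsection*{Macroscopic eigenvalue behaviour}

Let $d\mu_n(v)=\frac1nK_n(v,v)dv$ be the mean eigenvalue distribution of $M$, and put
\[
m_k(u)=\int_0^\infty\frac{K_n(v,v)}{(u+v)^k}\,dv,\qquad u>0 .
\]
If $tm_2(0+)>1$, there is a unique $u>0$ with $tm_2(u)=1$. Writing $m_k=m_k(u)$, we define
\begin{equation}\label{params}
a=-u-tm_1,\qquad \ell=tm_3^{1/3},\qquad N=u^3m_3,\qquad \varphi(x)=\ell m_1x+\frac{\ell^2x^2}{2t}.
\end{equation}
By \cite{Biane}, $a$ is the left edge of the free convolution of $\mu_n$ with the semi-circle law of variance $\e^2$. The length $\ell$ will be the eigenvalue spacing at this edge, and $N$ is a smoothed count of the eigenvalues of $M$ in $[0,u]$. All these quantities are deterministic. The rescaled kernel is
\begin{equation}\label{Khat}
\widehat K_n(x,y)=e^{\varphi(y)-\varphi(x)}\,\ell\,K_n^S(a-\ell x,a-\ell y).
\end{equation}

\subsection*{Microscopic eigenvalue behaviour}

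We keep only the first hypothesis of \cite{CD}.
\begin{itemize}
\item[(H)] There are $c_n>0$ and $\beta\in[0,1)$ such that $v^\beta c_n^{-1}K_n(z/c_n,v/c_n)$ converges locally uniformly on $\C\times[0,\infty)$ to a continuous function $v^\beta\K(z,v)$, and $\K(v,v)\not\equiv0$.
\end{itemize}
We write $\K^{\Ai}(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}$ for the Airy kernel and $F_2$ for the GUE Tracy--Widom distribution.

\begin{theorem}\label{thm:main}
Assume {\rm(H)} and let $S=M+\e_nH$.
\begin{itemize}
\item[(i)] {\bf(Sub-critical perturbation)} If $\sigma_n\to0$, then $c_n^{-1}K_n^S(x/c_n,y/c_n)\to\K(x,y)$ for $x,y>0$.
\item[(ii)] {\bf(Critical perturbation)} If $\sigma_n\to\sigma>0$, then, locally uniformly on $\C^2$,
\begin{equation}\label{crit}
\frac1{c_n}K_n^S\Big(\frac x{c_n},\frac y{c_n}\Big)\to\K_\sigma(x,y):=\frac1{2\pi i\sigma^2}\int_{i\R}\int_0^\infty\K(z,v)\,e^{\frac{(z-x)^2-(v-y)^2}{2\sigma^2}}dv\,dz .
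\end{equation}
\item[(iii)] {\bf(Super-critical perturbation)} If $\int_0^\infty\K(v,v)dv=\infty$, then for every sequence $\e_n$ with $\sigma_n\to\infty$ we have $N\to\infty$ and
\begin{equation}\label{airy}
\widehat K_n(x,y)\to\K^{\Ai}(x,y)\qquad\text{locally uniformly on }\C^2 .
\end{equation}
If the integral is finite, \eqref{airy} fails for some sequence with $\sigma_n\to\infty$.
\end{itemize}
\end{theorem}

The inner integral in \eqref{crit} is the limit as $A\to\infty$ of the integral with the cut-off $1-\theta(v-A)$, where $\theta$ is the smooth step \eqref{theta}. Its existence is part of the statement. It equals the Lebesgue integral whenever the latter converges absolutely, in particular under \eqref{growth}.

\begin{remark}\label{rem:weak}
In (iii), $\sigma_n$ may diverge arbitrarily slowly and $\e_n$ need not tend to $0$. Moreover, the proof of \eqref{airy} does not use (H), but only
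\begin{equation}\label{W}
\lim_{A\to\infty}\liminf_{n\to\infty}\E\,\#\{j:c_nx_j\le A\}=\infty .
\end{equation}
By Fatou's lemma, this holds once the rescaled one-point function converges pointwise to a function of infinite mass.
\end{remark}

Part (iii) comes from an estimate for finite $n$ which holds in every ensemble \eqref{PE}.

\begin{theorem}\label{thm:rate}
For each $A>0$ there is a constant $C_A$ with the following property. For every $n$, every ensemble \eqref{PE} and every $\e$ such that $u$ exists and $N\ge8$,
\begin{equation}\label{rate}
\Big|\widehat K_n(x,y)-\Big(1-\frac\kappa4(x^2-y^2)\Big)\K^{\Ai}(x,y)\Big|\le C_AN^{-2/3}e^{-\re(x+y)}
\end{equation}
for $\re x,\re y\ge-A$ and $|\im x|,|\im y|\le A$, where $\kappa=m_4m_3^{-4/3}\le N^{-1/3}$. Furthermore,
\begin{equation}\label{TW}
\big|\mathbb P\big(\lambda_{\min}(S)\ge a-\ell s\big)-F_2(s)\big|\le C_AN^{-2/3},\qquad s\ge-A .
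\end{equation}
\end{theorem}

\begin{remark}
The exponent $2/3$ in \eqref{rate} is optimal. If $M$ is multiplied by a constant tending to $0$, then $N\to n$ and $K_n^S$ tends to the GUE kernel, whose edge density has a non-zero correction of order $n^{-2/3}$ \cite{GFF}.
\end{remark}

\begin{remark}
Airy statistics for Gaussian perturbations of a given matrix have been studied extensively, see \cite{Shch,CP,NV,Rahman}. The general theorem of Neuschel and Venker \cite{NV} assumes a bounded fifth inverse moment at the saddle point, which excludes $\e_n\to0$. Short times are treated by dynamical methods in \cite{LY,AH,HXX}, under quantitative assumptions on the initial density near the edge. To our knowledge, these results do not give the whole range $\sigma_n\to\infty$ or the asymptotics of the averaged kernel \eqref{KS}. We control the randomness of $M$ by a variance bound valid in all polynomial ensembles (Lemma \ref{lem:var}).
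\end{remark}

\subsection*{Non-Gaussian perturbations}

Now let $H_n$ be a deterministic Hermitian matrix with $\Tr H_n=0$ and $\Tr H_n^2=n$, let $U$ be a Haar unitary matrix independent of $M$, and consider
\begin{equation}\label{Sgen}
S=M+\e_nUH_nU^* .
\end{equation}
The eigenvalues are in general no longer determinantal. Let $\varkappa_j$ be the free cumulants of the empirical eigenvalue distribution of $B=-\e_nH_n$, and set
\begin{equation}\label{R}
R(z)=\sum_{j\ge1}\varkappa_j\,(z/n)^{j-1}.
\end{equation}

\begin{theorem}\label{thm:noise}
Assume {\rm(H)} and let $S$ be given by \eqref{Sgen}. The following limits hold in distribution, in the sense of point processes.
\begin{itemize}
\item[(i)] If $\sigma_n\to0$, the spectrum of $c_nS$ tends to the determinantal process with kernel $\K$.
\item[(ii)] If $\sigma_n\to\sigma>0$ and $\|H_n\|=o(\sqrt n)$, it tends to the determinantal process with kernel $\K_\sigma$.
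\item[(iii)] Let $\sigma_n\to\infty$, and assume \eqref{W} instead of {\rm(H)}. Define $u^*>0$ by $\e_n^2m_2(u^*)=2n$, and suppose that
\[
\delta_n:=\e_n\|H_n\|\,m_1(u^*)/n\to0 .
\]
For large $n$, the function $u\mapsto u+R(m_1(u))$ has a unique minimizer $\hat u$ on $[u^*,\infty)$. Denote the minimum by $-\hat a$, and put $\hat\ell=m_3(\hat u)^{1/3}/m_2(\hat u)$. Then the spectrum of $(\hat a-S)/\hat\ell$ tends to the Airy point process, and the law of its largest point tends to $F_2$.
\end{itemize}
\end{theorem}

\begin{remark}
By Cauchy--Schwarz, $\delta_n\le\|H_n\|\big(\e_n/r+\sqrt{2\mu_n([0,r])}\big)$ for every $r>0$. So if $\mu_n$ converges to a law without an atom at $0$, part (iii) covers all $H_n$ of bounded norm and all super-critical $\e_n\to0$. If $M$ is unitarily invariant, $U$ may be omitted, and the noise can for instance be a diagonal matrix of signs. In contrast with the Gaussian case, we obtain no rate here and do not treat fixed $\e$.
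\end{remark}

\begin{remark}
Claeys and Zhang \cite{CZ} obtained critical limits when $M$ is a Wishart matrix and the noise comes from a P\'olya ensemble. Their kernels depend on the noise, whereas under the condition in (ii) the limit does not. For two rotated summands of comparable size, Airy statistics were proved under regularity assumptions by Ahn \cite{Ahn} and by Ji and Park \cite{JP}. Our proof uses Ahn's supersymmetric lifts for the noise.
\end{remark}

\section{Examples}

\subsection{Perturbed products of Ginibre matrices}

Let $M=n^{-m}Y^*Y$ with $Y=X_m\cdots X_1$, where the $X_j$ are independent standard complex Ginibre matrices of size $(n+\nu_j)\times(n+\nu_{j-1})$, with $\nu_0=0$ and fixed integers $\nu_j\ge0$. Hypothesis (H) holds with $c_n=n^{m+1}$ and the Meijer G-kernel \cite{KZ}, \cite[Section 5.3]{CD}. The limit of $\mu_n$ is the Fuss--Catalan law $\mu$, characterized by
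\begin{equation}\label{FC}
\int\frac{u}{u+v}\,d\mu(v)=q\qquad\text{for}\quad u=\frac{q^{m+1}}{1-q},\quad 0<q<1 .
\end{equation}
The scaling can be expressed in terms of $\mu$ alone, as in the Laguerre theorem of \cite{CD}.

\begin{theorem}\label{thm:gin}
Define $\tilde m_k,\tilde u,\tilde a,\tilde\ell,\tilde N,\tilde\varphi$ as in \eqref{params}, with $n\,d\mu(v)$ in place of $K_n(v,v)dv$. In particular,
\[
\tilde a=-\min_{0<q<1}\Big(\frac{q^{m+1}}{1-q}+\e_n^2\,\frac{1-q}{q^m}\Big).
\]
If $\e_nn^{m+1/2}\to\infty$ and $H$ is a GUE matrix, then $N\sim\tilde N$ and
\[
e^{\tilde\varphi(y)-\tilde\varphi(x)}\,\tilde\ell\,K_n^S(\tilde a-\tilde\ell x,\tilde a-\tilde\ell y)\to\K^{\Ai}(x,y)
\]
locally uniformly on $\C^2$. The law of $(\tilde a-\lambda_{\min}(S))/\tilde\ell$ tends to $F_2$.
\end{theorem}

\begin{remark}
The density of $\mu$ is of order $v^{-m/(m+1)}$ near $0$. For bounded $\e_n$ this gives
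\[
\tilde\ell\asymp\e_n^{\frac{6m+2}{6m+3}}n^{-2/3},\qquad N\asymp\sigma_n^{\frac2{2m+1}},
\]
so the error in Theorem \ref{thm:rate} is $\Or(\sigma_n^{-4/(6m+3)})$. For $m=1$ we recover the spacing $\e_n^{8/9}n^{-2/3}$ of \cite{CD}. With the standard Airy function, the factor $6^{1/3}$ in the constant $c_\e$ of that paper becomes $2^{1/3}$.
\end{remark}

\subsection{Other perturbed hard edge ensembles}

The Bessel kernel, the Meijer G-kernels and Wright's generalized Bessel kernels all have infinite trace, since the mean number of points in $[0,A]$ grows like a power of $A$ \cite{CC}. By Remark \ref{rem:weak}, the limit \eqref{airy} and the Tracy--Widom law therefore hold
\begin{itemize}
\item for the Laguerre Muttalib--Borodin ensembles \cite{Borodin} with weight $x^\alpha e^{-nx}$, $\alpha>-1$, and any parameter $\theta>0$, if $\e_nn^{1/\theta+1/2}\to\infty$;
\item for products of truncated unitary matrices, in the setting and with the scale $c_n$ of \cite[Theorem 2.8]{KKS}, if $\e_nc_nn^{-1/2}\to\infty$;
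\item for every weight $x^\alpha e^{-nV(x)}$ which has a Bessel limit on the scale $n^{-2}$, if $\e_nn^{3/2}\to\infty$.
\end{itemize}

\subsection*{Outline}

Section \ref{sec:crit} contains the variance bound and the proof of parts (i) and (ii) of Theorem \ref{thm:main}. Theorem \ref{thm:rate} and part (iii) are proved in Section \ref{sec:airy}, Theorem \ref{thm:noise} in Section \ref{sec:noise}, and Theorem \ref{thm:gin} in Section \ref{sec:gin}. The letters $c$ and $C$ denote positive constants independent of $n$.

\section{Proof of Theorem \ref{thm:main}: sub-critical and critical cases}\label{sec:crit}

\subsection{Ratios of characteristic polynomials}

Let $\Pi\chi(z)=\int K_n(z,v)\chi(v)dv$. This is a projection onto the space $\mathcal P$ of polynomials of degree less than $n$, and it is an averaged Lagrange interpolation:
\begin{equation}\label{lagr}
\Pi\chi(z)=\E\sum_jL_j(z)\chi(x_j),\qquad L_j(z)=\prod_{i\ne j}\frac{z-x_i}{x_j-x_i}.
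\end{equation}
Indeed, $\Delta(x)L_j(z)$ does not depend on $x_j$, so the right hand side is the integral of $\chi$ against a linear combination of the $f_k$. It also reproduces $\mathcal P$, and these two properties determine $K_n(z,\cdot)$.

We use the notation
\[
G(z)=\Tr\frac1{z-M},\quad Q(z,w)=\frac{\det(z-M)}{\det(w-M)},\quad \cQ=\E Q,\quad g(z)=\int\log\frac{v-z}{v+1}\,K_n(v,v)dv,
\]
so that $g'=\E G$ on $\C\setminus[0,\infty)$. Put $r_w(v)=1/(w-v)$. The interpolation error of $r_w$ is $Q(\cdot,w)r_w$, so \eqref{lagr} gives
\begin{equation}\label{cauchy}
\psi_w:=(1-\Pi)r_w=\cQ(\cdot,w)\,r_w,\qquad \Pi r_w(z)=\frac{\cQ(z,w)-1}{z-w}.
\end{equation}

\begin{lemma}\label{lem:var}
Let $d(z)$ be the distance from $z$ to $[0,\infty)$. In every ensemble \eqref{PE},
\begin{equation}\label{var}
\Var G(z):=\E|G(z)-\E G(z)|^2\le\frac1{4d(z)^2}.
\end{equation}
If $w_i$ is joined to $z_i$, $i=1,\dots,k$, by paths of total length $L$ in the metric $|dz|/d(z)$, then $Y=\prod_iQ(z_i,w_i)e^{g(w_i)-g(z_i)}$ satisfies
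\begin{equation}\label{ratio}
\E|Y|\le e^{L^2/8},\qquad |\E Y-1|\le CL^2e^{L^2},
\end{equation}
with an absolute constant $C$. Also, $\E e^{\lambda(G(-1)-\E G(-1))}\le e^{\lambda^2/8}$ for real $\lambda$.
\end{lemma}

\begin{proof}
By the formula for the two-point function, the bilinear covariance of $G(z)$ and $G(w)$ is the trace of $\Pi r_z(1-\Pi)r_w$ on $\mathcal P$. For $p\in\mathcal P$ we have $r_wp-p(w)r_w\in\mathcal P$, so this operator is $p\mapsto p(w)\Pi(r_z\psi_w)$. Its trace is $\Pi(r_z\psi_w)(w)$. By partial fractions, $r_z\psi_w-\psi_w(z)r_z-r_z(w)r_w\in\mathcal P$, and hence
\[
\Pi(r_z\psi_w)=\big(r_z-r_z(w)\big)\psi_w-\psi_w(z)\psi_z .
\]
Evaluating at $w$ and using $\cQ(w,w)=1$, we find
\begin{equation}\label{cov}
\operatorname{Cov}\big(G(z),G(w)\big)=\frac{\cQ(z,w)\cQ(w,z)-1}{(z-w)^2}.
\end{equation}
For $w=\bar z$ this reads $\Var G(z)=(1-|\cQ(z,\bar z)|^2)/(2\im z)^2$, which proves \eqref{var} for $\re z\ge0$. In the left half plane, $|z|^2\Var G(z)$ is subharmonic and bounded, and it is at most $1/4$ on $i\R\setminus\{0\}$. The maximum principle completes the proof of \eqref{var}.

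We have $Y=e^X$, where $X$ is the integral of $G-\E G$ along the paths. Tilting \eqref{PE} by $e^{\lambda\re X}$ gives another polynomial ensemble on $[0,\infty)$. In that ensemble $\Var X\le L^2/4$, by \eqref{var} and Minkowski's inequality. Thus $\frac{d^2}{d\lambda^2}\log\E e^{\lambda\re X}\le L^2/4$, and $\E e^{\lambda\re X}\le e^{\lambda^2L^2/8}$ as in Hoeffding's lemma. The same argument applies to $\im X$ and to $G(-1)$. In particular $\E|X|^4\le CL^4$. The second bound in \eqref{ratio} now follows from $\E X=0$, $|e^X-1-X|\le|X|^2(1+e^{\re X})$ and Cauchy--Schwarz.
\end{proof}

\begin{remark}
Identity \eqref{cov} is a confluent case of the determinantal formula for averaged ratios of Akemann, Strahov and W\"urfel \cite{ASW}. For earlier variance bounds, which use recurrence coefficients or a self-adjoint kernel, see \cite{BD,Hardy}.
\end{remark}

\subsection{A substitute for the growth condition}

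In the rest of this section we assume (H) and take $n$ large. After multiplying $M$ and $\e_n$ by $c_n$, we have $c_n=1$ and $t=\sigma_n^2$.

\begin{lemma}\label{lem:m1}
The sequence $m_1(1)$ is bounded.
\end{lemma}

\begin{proof}
Choose $A$ with $\int_0^A\K(v,v)dv>0$, and let $Z=\#\{j:x_j\le A\}$. By (H), $\E Z\ge c$ and $\E Z^2\le C$, so $\mathbb P(Z\ge1)\ge c$. By \eqref{lagr}, applied to each coefficient in $z$,
\[
-\int_0^A\partial_zK_n(z,v)\big|_{z=v}\,dv=\E\sum_{x_i\le A}\sum_{j\ne i}\frac1{x_j-x_i}=\E\sum_{x_i\le A<x_j}\frac1{x_j-x_i},
\]
because the pairs inside $[0,A]$ cancel. The left hand side is bounded, by (H) and Cauchy's estimate. Hence $X=\sum_j(1+x_j)^{-1}\le Z+\sum_{x_j>A}x_j^{-1}$ satisfies $\E[X1_{Z\ge1}]\le C$. Since $\Var X\le1/4$ by \eqref{var}, we get $\mathbb P(Z\ge1)\,\E X\le C+1/2$.
\end{proof}

Define $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[1,\infty)$, and
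\begin{equation}\label{theta}
\theta(s)=\int_0^se^{-\frac1r-\frac1{1-r}}dr\Big/\int_0^1e^{-\frac1r-\frac1{1-r}}dr,\qquad0<s<1 .
\end{equation}

\begin{lemma}\label{lem:tail}
There is a constant $C$ such that for all $A\ge-1$, $z\in\C$ and entire $\chi$ for which the right hand side is finite,
\[
\Big|\int_0^\infty K_n(z,v)\theta(v-A)\chi(v)dv\Big|\le Ce^{C|z|}\sup_{\re w\ge A,\ |\im w|\le1/2}|\chi(w)|\,e^{C|w|^{3/2}} .
\]
\end{lemma}

\begin{proof}
Let $\eta=|\im w|\in(0,1/2]$ and $\varrho=1+|z|+|w|$. By \eqref{cauchy} and the maximum principle on the disc of radius $\varrho$, we have $|\Pi r_w(z)|\le1+\E|Q(-\varrho,w)|$. The polygon through $-\varrho$, $-\varrho\pm i\varrho$, $\re w\pm i\varrho$, $w$ has length $L\le3+\log(\varrho/\eta)$. Further, $g(-\varrho)\le\varrho\,m_1(1)$. Distinguishing whether or not $1+v\ge2+2|w|$, we see that
\[
\log\frac{1+v}{|v-w|}\le\frac{2+2|w|}{1+v}\Big(1+\log\frac{2+2|w|}\eta\Big),
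\]
which bounds $-\re g(w)$ in terms of $m_1(1)$. Lemma \ref{lem:m1}, \eqref{ratio} and Young's inequality now give
\begin{equation}\label{Pir}
|\Pi r_w(z)|\le\exp\Big(C\big(1+|z|+|w|^{3/2}+\log^3(1/\eta)\big)\Big).
\end{equation}

Formula \eqref{theta} extends analytically to the square $D_1$ with vertices $0$, $1$, $(1\pm i)/2$. We have $\theta(s)=\Or(e^{-1/(2|\im s|)})$ on its two left sides, and the same bound holds for $1-\theta(s)$ on its two right sides. Let $D_2=\{s:|\im s|<1/2,\ \re s>1-|\im s|\}$. Adding Cauchy's formulas for $A+D_1$ and $A+D_2$, we obtain for real $v\ne A,A+1$
\[
\theta(v-A)\chi(v)=\frac1{2\pi i}\int_{A+(\partial D_1\cup\partial D_2)}\frac{\vartheta(w)\chi(w)}{w-v}\,dw .
\]
The weight $\vartheta(w)$ is $\theta(w-A)$ on the left sides of the square, $\theta(w-A)-1$ on its right sides, and $1$ on the two horizontal half lines. Thus $|\vartheta(w)|\le Ce^{-1/(2\eta)}$ on the whole contour. We integrate against $K_n(z,v)$, exchange the integrals and apply \eqref{Pir}. The weight absorbs the factor $e^{C\log^3(1/\eta)}$, and the lemma follows after enlarging $C$.
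\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (i) and (ii)]
Put $\chi_y(v)=e^{-(v-y)^2/(2t)}$. Suppose first that $t\to\sigma^2>0$, and let $y,z$ stay in compact sets. We split $\Pi\chi_y(z)$ using the weights $1-\theta(v-A)$ and $\theta(v-A)$. The first part converges uniformly as $n\to\infty$, by (H). The second part tends to $0$ as $A\to\infty$, uniformly in $n$, by Lemma \ref{lem:tail}. Hence the inner integral in \eqref{crit} exists in the stated sense and is the limit of the inner integral in \eqref{KS}. With $A=-1$, the lemma gives $|\Pi\chi_y(z)|\le Ce^{C|z|}$ for all $z$. Dominated convergence proves (ii).

Now let $t\to0$ and $x,y>0$. A shift of the contour in \eqref{KS} gives
\[
K_n^S(x,y)=\frac1{2\pi t}\int_\R e^{-r^2/(2t)}\,\Pi\chi_y(x+ir)\,dr .
\]
Lemma \ref{lem:tail} with $A=-1$ yields $|\Pi\chi_y(x+ir)|\le Ce^{C|r|+1/(8t)}$, so the range $|r|>1$ contributes $o(1)$. For $|r|\le1$ we split as before, with $A=y+1$. By the lemma, the part with weight $\theta(v-A)$ is $\Or(e^{-c/t})$. What remains is the integral of $K_n(x+ir,v)(1-\theta(v-A))$ over a fixed compact set, against a Gaussian density which concentrates at $(r,v)=(0,y)$. By (H) it tends to $\K(x,y)$.
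\end{proof}

\section{Proofs of Theorem \ref{thm:rate} and Theorem \ref{thm:main}: super-critical case}\label{sec:airy}

Multiplying $M$ and $\e$ by a common factor leaves $\widehat K_n$, $N$ and $\kappa$ unchanged. We choose the factor such that $m_3=1$. Then
\begin{equation}\label{norm}
\ell=t=1/m_2,\qquad 2\le N^{1/3}=u\le m_2\le\sqrt{m_1},
\end{equation}
where the last inequality is Cauchy--Schwarz. Put $b=1/(u+v)\le1/u$. The measure $d\varpi(v)=b^3K_n(v,v)dv$ has mass one, and $\kappa=\int b\,d\varpi$. Our phase function is
\begin{equation}\label{phi}
\phi(\zeta)=g(-u-\zeta)-g(-u)-m_1\zeta+\frac{m_2\zeta^2}2,\qquad \phi'(\zeta)=\int\frac{\zeta^2}{1+b\zeta}\,d\varpi .
\end{equation}
We will use the elementary fact that
\begin{equation}\label{arg}
\arg\frac{\zeta^2}{1+b\zeta}\in[\arg\zeta,2\arg\zeta]\qquad\text{if }0<\arg\zeta<\pi,
\end{equation}
together with the function
\[
J(r)=\int\frac{r^2}{1+br}\,d\varpi\ge\frac{r^2}{1+r}.
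\]

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Constants in this proof depend only on $A$. Let
\[
\Gamma_+=\{1+re^{\pm\pi i/3}:r\ge0\},\qquad\Gamma_-=\{-1+re^{\pm4\pi i/5}:r\ge0\},
\]
both oriented upwards. By \eqref{KS}, \eqref{cauchy} and Cauchy's formula,
\[
K_n^S(x,y)=\frac1{(2\pi i)^2t}\int dz\int dw\,\frac{\cQ(z,w)}{z-w}\,e^{\frac{(z-x)^2-(w-y)^2}{2t}},
\]
where $w$ runs around $[0,\infty)$ in the positive direction along $-u-\Gamma_-$, and $z$ runs upwards along $-u-\Gamma_+$. The term $-1$ in \eqref{cauchy} drops out because $z$ is not enclosed. Substituting $z=-u-\zeta$ and $w=-u-\omega$, we get
\begin{equation}\label{double}
\widehat K_n(x,y)=\frac1{(2\pi i)^2}\int_{\Gamma_+}d\zeta\int_{\Gamma_-}d\omega\,\frac{e^{\phi(\zeta)-x\zeta}}{e^{\phi(\omega)-y\omega}}\,\frac{\mathcal E(\zeta,\omega)}{\zeta-\omega},\qquad \mathcal E=\cQ(z,w)e^{g(w)-g(z)} .
\end{equation}

Since $b\le1/2$, we have $|1+b\zeta|\ge c(1+b|\zeta|)$ on every segment joining $0$ to $\Gamma_\pm$. This has two consequences. First, on $\Gamma_\pm$,
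\[
\phi(\zeta)=\frac{\zeta^3}3+\Or\Big(\frac{|\zeta|^4}u\Big),\qquad \phi(\zeta)=\frac{\zeta^3}3-\frac{\kappa\zeta^4}4+\Or\Big(\frac{|\zeta|^5}{u^2}\Big).
\]
Second, the polygon through $w,-u,z$ has length $L\le C\log(1+|\zeta|/u)+C\log(1+|\omega|/u)$. So \eqref{ratio} gives
\[
\mathcal E=1+\Or\big(u^{-2}e^{C(|\zeta|+|\omega|)}\big).
\]

Next we bound the phase globally. By \eqref{arg}, on the upper ray of $\Gamma_+$ the argument of $e^{\pi i/3}\zeta^2/(1+b\zeta)$ is within $\Or(1/r)$ of $[2\pi/3,\pi]$. On the upper ray of $\Gamma_-$, the argument of $e^{4\pi i/5}\omega^2/(1+b\omega)$ is within $\Or(1/r)$ of $[8\pi/5,12\pi/5]$. For $r$ larger than an absolute constant, $\frac d{dr}\re\phi$ is therefore at most $-cJ(r)$ on $\Gamma_+$ and at least $cJ(r)$ on $\Gamma_-$. The lower rays follow by conjugation. Hence
\[
\re\phi(\zeta)\le C-c|\zeta|^2\ \text{ on }\Gamma_+,\qquad\re\phi(\omega)\ge c|\omega|^2-C\ \text{ on }\Gamma_- .
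\]
We combine these estimates with $|e^p-e^q(1+p-q)|\le|p-q|^2\max(|e^p|,|e^q|)$. On all of $\Gamma_+\times\Gamma_-$ we obtain
\[
e^{\phi(\zeta)-\phi(\omega)}\mathcal E=e^{(\zeta^3-\omega^3)/3}\Big(1-\frac\kappa4(\zeta^4-\omega^4)\Big)+\Or\big(u^{-2}e^{-c|\zeta|^2-c|\omega|^2}\big).
\]
Since $|\zeta-\omega|\ge2$ and $|e^{y\omega-x\zeta}|\le e^{-\re(x+y)+C(|\zeta|+|\omega|)}$, the remainder contributes $\Or(N^{-2/3}e^{-\re(x+y)})$ to \eqref{double}. The term $1$ gives $\K^{\Ai}$. By the Airy equation, the term $\zeta^4-\omega^4$ gives
\[
-\Ai'''(x)\Ai(y)+\Ai''(x)\Ai'(y)-\Ai'(x)\Ai''(y)+\Ai(x)\Ai'''(y)=(x^2-y^2)\K^{\Ai}(x,y).
\]
This proves \eqref{rate}.

For real $x,y\ge-A$, it follows from \eqref{rate} and $\kappa^2\le N^{-2/3}$ that
\[
\frac{1+\kappa x^2/4}{1+\kappa y^2/4}\,\widehat K_n(x,y)=\K^{\Ai}(x,y)+\Or\big(N^{-2/3}e^{-(x+y)/2}\big).
\]
The left hand side is again a correlation kernel for $(a-S)/\ell$. We compare the Fredholm series of the two kernels on $(s,\infty)$ term by term, using Hadamard's inequality, and obtain \eqref{TW}.
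\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (iii)]
We return to the normalization $c_n=1$, $t=\sigma_n^2$. Assume \eqref{W}. For every large fixed $A$,
\[
tm_2(A)\ge\frac{\sigma_n^2}{4A^2}\,\E\,\#\{j:x_j\le A\}\to\infty .
\]
So $u$ exists for large $n$ and tends to infinity. Then $N\ge\frac18\E\,\#\{j:x_j\le u\}\to\infty$, and Theorem \ref{thm:rate} gives \eqref{airy}.

Now assume (H) with $T=\int_0^\infty\K(v,v)dv<\infty$. Choose $L$ with $\int_{-L}^L\K^{\Ai}(x,x)dx>T+2$, and let $\sigma_n=\sigma$ be a large constant. For large $n$ we have $u\ge1$, and thus $\ell\le t\,m_2^{1/3}\le\sigma^2$. The window $[a-\ell L,a+\ell L]$ therefore lies below $E=L\sigma^2$.

Take $A\ge2E+1$. Let $D$ and $H'$ be the compressions of $(M-E)^{-1}$ and $\e H$ to the spectral subspace of $M$ for $(A,\infty)$. By interlacing, the number of eigenvalues of $S$ below $E$ is at most $\#\{j:x_j\le A\}$ plus the number of eigenvalues of $D^{1/2}H'D^{1/2}$ below $-1$. The latter is at most $\Tr(DH')^4$, whose mean given $M$ is, by Wick's formula,
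\[
\sigma^4\big(2(\Tr D)^2\Tr D^2+\Tr D^4\big)\le C\sigma^4|G(-1)|^3/A .
\]
By Lemmas \ref{lem:var} and \ref{lem:m1}, $\E|G(-1)|^3$ is bounded. Letting $n\to\infty$ and then $A\to\infty$, we see that the mean number of eigenvalues in the window is at most $T+1$ for $n\ge n_0(\sigma)$. This remains true if $\sigma_n\to\infty$ slowly enough, and it is incompatible with \eqref{airy}.
\end{proof}

\section{Proof of Theorem \ref{thm:noise}}\label{sec:noise}

We compare the moments $\E\prod_{i=1}^k\Tr e^{-s_iS}$ with those for Gaussian noise. The use of difference operators and nested contours for such moments follows \cite{BC,Ahn}. For vectors, $|\cdot|$ is the maximum norm.

\subsection{The spherical integral}

Let $s_\lambda(z|w)$ be the Schur function specialized at the power sums $\sum_iz_i^j-\sum_iw_i^j$, and let $(n)_\lambda=\prod_{(i,j)\in\lambda}(n+j-i)$. For a Hermitian $n\times n$ matrix $B$ with eigenvalues $b_j$, put
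\[
\tau_B(z|w)=\sum_{\lambda}\frac{s_\lambda(B)}{(n)_\lambda}\,s_\lambda(z|w),
\]
summed over partitions with at most $n$ rows. Since $|s_\lambda(B)|/(n)_\lambda\le\|B\|^{|\lambda|}\dim\lambda/|\lambda|!$, the series is dominated by $\exp(\|B\|(\sum|z_i|+\sum|w_i|))$, and $\tau_B$ is entire. For $z\in\C^n$ and empty $w$, it is the Harish-Chandra--Itzykson--Zuber integral
\begin{equation}\label{HCIZ}
\tau_B(z)=\E_U\,e^{\Tr(\operatorname{diag}(z)UBU^*)}=\mathrm{const}\cdot\frac{\det[e^{z_ib_j}]}{\Delta(z)\Delta(b)} .
\end{equation}
Let $R$ be given by \eqref{R}, and put $\gamma=\|B\|/n$.

\begin{lemma}\label{lem:tau}
There are $c,C$ depending only on $k$ such that, for $z,w\in\C^k$ with $|z|,|w|\le r\le c/\gamma$,
\[
\Big|\tau_B(z|w)\exp\Big(-\sum_i\int_{w_i}^{z_i}R\Big)-1\Big|\le C\gamma r .
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $\|B\|$ equal to a small absolute constant. By the maximum principle and the Schwarz lemma, it suffices to prove
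\begin{equation}\label{taubound}
|\tau_B(z|w)|\le C\Big|\exp\sum_i\int_{w_i}^{z_i}R\Big|
\end{equation}
on a torus with fixed distinct radii $|z_i|/n\in[1,2]$ and $|w_i|/n\in[e^{-12},e^{-11}]$.

In Frobenius coordinates, $(n)_\lambda=\prod_i(n+p_i)!/(n-q_i-1)!$. So the numbers $s_\lambda(B)/(n)_\lambda$, taken as $0$ for more than $n$ rows, satisfy Giambelli's identity. By \cite[Proposition 2.2]{BOS}, this is equivalent to
\[
\tau_B(z|w)\det\Big[\frac1{z_i-w_j}\Big]=\det\Big[\frac{\tau_B(z_i|w_j)}{z_i-w_j}\Big].
\]
On our torus the Cauchy determinant is at least $cn^{-k}$ in modulus. This reduces \eqref{taubound} to $k=1$.

For $k=1$ only the empty partition and hooks contribute, with $s_{(p|q)}(z|w)=(z-w)z^p(-w)^q$. Let $P(\zeta)=\det(\zeta-B)$. The generating function for hooks \cite[Ex.~I.3.14]{Mac} reads
\[
\frac1{\zeta-\omega}\Big(\frac{P(\zeta)}{P(\omega)}-\frac{\zeta^n}{\omega^n}\Big)=\sum_{p\ge0,\ 0\le q<n}(-1)^qs_{(p|q)}(B)\,\frac{\zeta^{n-q-1}}{\omega^{n+p+1}} .
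\]
We integrate it against $e^{z\omega-w\zeta}/(2\pi i)$, with $\omega$ on a large circle and $\zeta$ on a ray from $0$ along which $\re(w\zeta)>0$. This gives (compare \cite{Ahn})
\begin{equation}\label{tau1}
\tau_B(z|w)=\Big(\frac wz\Big)^n\Big(1+(z-w)\int e^{-w\zeta}\oint\frac{e^{z\omega}}{\zeta-\omega}\Big(\frac{P(\zeta)}{P(\omega)}-1\Big)\frac{d\omega}{2\pi i}\,d\zeta\Big).
\end{equation}
By the defining property of the $R$-transform, $\Lambda_z(\omega)=z\omega-\log P(\omega)$ has the critical point $\omega_z=n/z+R(z)$. Differentiating in $z$ and letting $z\to0$ shows that
\begin{equation}\label{critval}
e^{\Lambda_z(\omega_z)}=(ez/n)^n\exp\int_0^zR .
\end{equation}

We take the ray through $\omega_w$. For $|\zeta|\le3$ we use the circle $|\omega|=4$, on which $|P(\zeta)/P(\omega)|\le1$. This range and the term $1$ contribute $\Or(ne^{-11n+9n})$ to \eqref{tau1}. That is acceptable, since $|\exp\int_w^zR|\ge e^{-n}$ for small $\|B\|$.

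For $|\zeta|\ge3$ we use the circle through $\omega_z$, on which $|\zeta-\omega|\ge1$. The term $-1$ then integrates to zero. The function $\vartheta\mapsto n^{-1}\re\Lambda_z(\omega_ze^{i\vartheta})-\cos\vartheta$ is stationary at $0$ and has second derivative $\Or(\|B\|)$. The function $\rho\mapsto n^{-1}\re\Lambda_w(\rho\omega_w)$ is stationary at $1$ and has second derivative at least $1/(2\rho^2)$ where $|\rho\omega_w|\ge3$. Hence, for $|\vartheta|\le\pi$,
\[
\re\big(\Lambda_z(\omega_ze^{i\vartheta})-\Lambda_z(\omega_z)\big)\le-\frac{n\vartheta^2}{10},\qquad
\re\big(\Lambda_w(\rho\omega_w)-\Lambda_w(\omega_w)\big)\ge\frac n2(\rho-1-\log\rho).
\]
This part of the double integral is thus $\Or(n^{-1}|e^{\Lambda_z(\omega_z)-\Lambda_w(\omega_w)}|)$. With \eqref{critval} and $|z-w|\le3n$, we obtain \eqref{taubound}.
\end{proof}

From now on $B=-\e_nH_n$ and $t_0=\e_n^2/n$. The formula for $\varkappa_j$ in terms of moments has at most $4^j$ terms, with coefficients at most $4^j$ \cite{NS}. Since $\Tr B=0$, it gives $|\varkappa_j|\le16^j\e_n^2\|B\|^{j-2}$ for $j\ge2$. Therefore
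\begin{equation}\label{Rbounds}
R(0)=0,\qquad R'(z)=t_0\big(1+\Or(\gamma|z|)\big),\qquad R''(z)=\Or(t_0\gamma),\qquad\gamma|z|\le c .
\end{equation}

\subsection{A formula for the moments}

Fix $s_1,\dots,s_k>0$. For $h\in\C^k$ with non-zero coordinates, define the random function
\begin{equation}\label{f}
f(h)=\int\!\cdots\!\int\det\Big[\frac1{\omega_i+h_i-\omega_j}\Big]_{i,j=1}^k\prod_{i=1}^ke^{s_i\omega_i}\,Q(-\omega_i-h_i,-\omega_i)\,\frac{d\omega_i}{2\pi i}.
\end{equation}
Here $\omega_j$ runs upwards along the wedge $u+3(k+1-j)\varrho+e^{\pm2\pi i/3}[0,\infty)$, with any $u>0$ and $\varrho\ge|h|$.

\begin{lemma}\label{lem:mom}
The function $f$ extends to an entire function. There is a linear functional $\cL$ on entire functions of $\zeta\in\C^k$, continuous for locally uniform convergence and depending only on $M$ and $s$, such that
\[
\cL(e^{h\cdot\zeta})=f(h),\qquad \E\Big[\prod_i\Tr e^{-s_iS}\,\Big|\,M\Big]=\cL(\Psi),\qquad\Psi(\zeta)=\tau_B(\zeta+s|\zeta).
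\]
For GUE noise with parameter $t\ge0$, the same holds with $\Psi(\zeta)=\exp\big(t\sum_i(s_i\zeta_i+s_i^2/2)\big)$.
\end{lemma}

\begin{proof}
Given $z\in\C^n$ and indices $j_1,\dots,j_k$, add $s_i$ to the coordinate $j_i$ of $z$, successively for $i=1,\dots,k$. Let $\zeta_i$ be the value of that coordinate just before the $i$th addition, and let $z'$ be the final vector. Put
\[
\cL_z(\Psi)=\sum_{j_1,\dots,j_k}\frac{\Delta(z')}{\Delta(z)}\,\tau_{-M}(z')\,\Psi(\zeta).
\]
The total numerator is antisymmetric in $z$, so $\cL_z(\Psi)$ is entire in $z$. The maximum principle on the polydisc $|z_j|\le j$ shows that the $\cL_z$ are equicontinuous for $z$ near $0$. We set $\cL=\cL_0$.

Let $D^z_{s,h}=\Delta(z)^{-1}\sum_je^{hz_j}T_{s,j}\Delta(z)$, where $T_{s,j}$ shifts $z_j$ by $s$, and let $y_j=-x_j$. Expanding the determinant in \eqref{HCIZ} gives
\[
D^z_{s,h}\tau_{-M}(z)=D^y_{h,s}\tau_{-M}(z),\qquad D^z_{s,0}\tau_{-S}(z)=\Tr e^{-sS}\,\tau_{-S}(z).
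\]
By \eqref{HCIZ} we also have $\E_U\tau_{-S}(z)=\tau_{-M}(z)\tau_B(z)$. We apply $\prod_iD^z_{s_i,0}$ to this identity, note that $\tau_B(z')=\tau_B(z,\zeta+s|\zeta)$, and let $z\to0$. This proves the formula for the moments. For GUE noise, $\tau_B(z)$ is replaced by $e^{t\sum z_j^2/2}$.

Next, $\cL_z(e^{h\cdot\zeta})=D^z_{s_1,h_1}\cdots D^z_{s_k,h_k}\tau_{-M}(z)$, and so $\cL(e^{h\cdot\zeta})=D^y_{h_k,s_k}\cdots D^y_{h_1,s_1}1$. By residues,
\[
D^y_{h,s}\prod_l\chi(y_l)=\prod_l\chi(y_l)\cdot\frac1h\oint e^{s\omega}\,Q(-\omega-h,-\omega)\,\frac{\chi(\omega+h)}{\chi(\omega)}\,\frac{d\omega}{2\pi i},
\]
where the contour encloses the $y_l$ and no other pole. The factor $Q(-\omega-h,-\omega)=\prod_l\frac{\omega+h-y_l}{\omega-y_l}$ is again a product over $l$, so we can iterate. We get an integral over widely separated nested circles, with $\omega_1$ outermost, containing the factor
\begin{equation}\label{cross}
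\prod_i\frac1{h_i}\prod_{i<j}\Big(1+\frac{h_ih_j}{(\omega_i-\omega_j+h_i)(\omega_i-\omega_j-h_j)}\Big)=\det\Big[\frac1{\omega_i+h_i-\omega_j}\Big].
\end{equation}
Since $s_i>0$, the circles can be opened to the wedges in \eqref{f}.
\end{proof}

The wedges are at distance at least $2\varrho$ from each other and from $(-\infty,0]$. So each factor of the double product in \eqref{cross} is at most $2$ in modulus, and \eqref{ratio} applies with $L\le k$. Thus
\begin{equation}\label{f1}
\E|f(h)|\le C\prod_i\frac1{|h_i|}\int\big|e^{s_i\omega+g(-\omega-h_i)-g(-\omega)}\big|\,|d\omega| .
\end{equation}
The segments $[\omega,\omega+h_i]$ consist of points $u+w$ with $|\arg w|\le2\pi/3$. There
\begin{equation}\label{sector}
|u+v+w|\ge\tfrac12(u+v+|w|),\qquad v\ge0,
\end{equation}
and hence $|g'(-u-w)|\le2m_1(u)$. Taking $|h_i|=\varrho$ and then using the maximum principle for the plurisubharmonic function $\E|f|$, we get
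\begin{equation}\label{f2}
\E|f(h)|\le C\prod_i\frac1{s_i\varrho}\,e^{s_i(u+3k\varrho)+2m_1(u)\varrho},\qquad|h|\le\varrho .
\end{equation}

\subsection{Comparison with Gaussian noise}

\emph{Cases (i) and (ii).} We normalize $c_n=1$ and fix $s$. Then $\gamma=\sigma_n\|H_n\|/\sqrt n\to0$; in case (i) this is automatic, as $\|H_n\|\le\sqrt n$. Use \eqref{f2} with $u=1$, Lemma \ref{lem:m1}, and Cauchy's estimate with radius $p+1$. For a multi-index $\mathbf p$ of order $p$, this gives
\[
\E|\cL(\zeta^{\mathbf p})|=\E|\partial^{\mathbf p}f(0)|\le C^{p+1}.
\]
So $\E|\cL(\Psi)|\le C\sup_{|\zeta|\le C}|\Psi|$ for all entire $\Psi$. By Lemma \ref{lem:tau} and \eqref{Rbounds},
\[
\tau_B(\zeta+s|\zeta)\to\exp\Big(\sigma^2\sum_i(s_i\zeta_i+s_i^2/2)\Big)
\]
locally uniformly, with $\sigma=0$ in case (i). Hence $\E\prod_i\Tr e^{-s_iS}$ is bounded, and it differs by $o(1)$ from the same moment for $M$ in case (i), and for $M$ with GUE noise of strength $\e_n$ in case (ii).

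\medskip
\emph{Case (iii).} The point $u^*$ exists for large $n$, by the proof of Theorem \ref{thm:main}(iii). On $[u^*,\infty)$ we have $\gamma m_1\le\delta_n$, so \eqref{Rbounds} applies at $z=m_1$. The derivative of $u+R(m_1(u))$ is $1-R'm_2$, which is negative at $u^*$ and tends to $1$ at infinity. The second derivative is $2R'm_3+R''m_2^2$, which is positive because $m_2^2\le m_1m_3$. So the minimizer $\hat u$ is unique, and
\[
t:=R'(m_1(\hat u))=1/m_2(\hat u)\sim t_0 .
\]
Thus $\hat u$ and $\hat\ell$ are the quantities $u$ and $\ell$ for GUE noise with this parameter $t$, and the corresponding $N$ tends to infinity. We write $u=\hat u$, adopt the normalization \eqref{norm}, and put $\delta=\gamma m_1\le\delta_n$.

Fix $\alpha\in(0,\infty)^k$, on which constants may depend, and take $s_i=\alpha_i/t$. By \eqref{norm}, $c\le s_i\le C\sqrt{m_1}$. Define
\begin{align*}
F(\eta)&=f(\alpha+\eta)\prod_ie^{ts_i^2/2-s_iu-m_1(\alpha_i+\eta_i)},\\
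\psi(\xi)&=\Psi(m_1+\xi_1,\dots,m_1+\xi_k)\prod_ie^{-s_iR(m_1)-\alpha_i\xi_i-ts_i^2/2}=\sum_{\mathbf p}\psi_{\mathbf p}\,\xi^{\mathbf p}.
\end{align*}
Lemma \ref{lem:mom} gives
\begin{equation}\label{series}
\E\Big[\prod_i\Tr e^{\alpha_i(\hat a-S)/\hat\ell}\,\Big|\,M\Big]=\sum_{\mathbf p}\psi_{\mathbf p}\,\partial^{\mathbf p}F(0).
\end{equation}
For GUE noise with parameter $t$, centred at its own edge $a$, the same computation has $R(z)=tz$ and $\psi\equiv1$. The corresponding conditional moment is therefore $F(0)$.

We claim that
\begin{equation}\label{Fbound}
\E|F(\eta)|\le C\exp\big(Cm_1\min(|\eta|,|\eta|^2)\big),\qquad\eta\in\C^k .
\end{equation}
For $|\eta|\ge\frac12\min_i\alpha_i$, this follows from \eqref{f2} with $\varrho=|\alpha|+|\eta|$. For smaller $\eta$ we use \eqref{f1} with $\varrho=2|\alpha|$ and $\omega=u+w$. After including the prefactor of $F$, the exponent in the $i$th integral is
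\[
\phi(w+\alpha_i)-\phi(w)+\int_{w+\alpha_i}^{w+\alpha_i+\eta_i}\big(\phi'(w')-m_2w'\big)dw' .
\]
The points $w'$ with $|w'-w|\le\varrho$ satisfy $|w'|\asymp|w|$ and $\arg w'=\pm2\pi/3+\Or(1/|w|)$. So \eqref{arg} gives $\re\phi'(w')\le C-cJ(|w|)$. By Cauchy--Schwarz and \eqref{sector},
\[
|\phi'(w')-m_2w'|=\Big|\int\frac{b^2w'}{1+bw'}\,K_n(v,v)dv\Big|\le C\sqrt{m_1J(|w|)} .
\]
The real part of the exponent is thus at most $C-cJ(|w|)+Cm_1|\eta|^2$. Since $J(r)\ge r^2/(1+r)$, we can integrate over the wedge, and \eqref{Fbound} follows.

For $\mathbf p$ of order $p\ge1$, let $\Theta_p=\min(\sqrt{pm_1},m_1)$. Cauchy's estimate with radius $p/\Theta_p$ and \eqref{Fbound} yield
\[
\E|\partial^{\mathbf p}F(0)|\le(C\Theta_p)^p .
\]
To bound $\psi$, we use Lemma \ref{lem:tau} and expand $R$ at $m_1$ by means of \eqref{Rbounds}:
\[
\int_{m_1+\xi_i}^{m_1+\xi_i+s_i}R=s_iR(m_1)+\alpha_i\xi_i+\frac{ts_i^2}2+\Or\big(\gamma(|\xi_i|+s_i)^2\big).
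\]
It follows that
\[
\psi(\xi)=\exp\Or\big(\delta+\delta|\xi|^2/m_1\big),\qquad|\xi|\le\delta^{-1/2}m_1 .
\]
Hence $\psi_{\mathbf 0}=1+\Or(\delta)$, and Cauchy's estimate with radius $\delta^{-1/2}\Theta_p$ gives $|\psi_{\mathbf p}|\le(C\sqrt\delta/\Theta_p)^p$. So the mean of \eqref{series} equals $\E F(0)+\Or(\sqrt\delta)$, and $\E F(0)$ is bounded.

\medskip
\emph{Conclusion.} In each case we have shown the following, for every $k$ and every point of $(0,\infty)^k$. The Laplace transform of the $k$th moment measure of the rescaled spectrum is bounded, and it differs by $o(1)$ from that of a determinantal comparison model.

The moment measures of the comparison model converge vaguely to those of the claimed limit, by (H), \eqref{crit} and \eqref{airy} respectively. Boundedness of their Laplace transforms on an open set gives uniform integrability, so these transforms converge as well. By the continuity theorem, the moment measures for \eqref{Sgen} have the same limits. In the limit process, the number of points in a bounded interval has finite exponential moments, by Hadamard's inequality. Hence the point processes converge in distribution. Finally, in case (iii) the bound for $k=1$ shows that the mean number of points in $(r,\infty)$ is $\Or(e^{-r})$, uniformly in $n$. So the largest point converges in law too. \qed

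\section{Proof of Theorem \ref{thm:gin}}\label{sec:gin}

\begin{lemma}\label{lem:FC}
For products of Ginibre matrices, $u\,|m_1(u)-\tilde m_1(u)|\le C$ for all $n$ and all $u>0$.
\end{lemma}

\begin{proof}
Let $p(x)=\E\det(x-M)$. By \eqref{lagr}, $p=(1-\Pi)x^n$. Together with \eqref{cauchy}, this shows that every non-zero real linear combination $P$ of $(u+x)p(x)$ and $\cQ(x,-u)$ is orthogonal to the functions $f_j(x)/(u+x)$.

Such a $P$ has only real zeros, by the argument of \cite[Lemma 3.1]{CD}. Namely, if $z_0$ were a non-real zero, then $P/|x-z_0|^2\in\mathcal P$ would be orthogonal to the functions $|x-z_0|^2f_j(x)/(u+x)$, whose moment matrix is invertible by Andr\'eief's identity. By the Hermite--Kakeya theorem, two polynomials all of whose real combinations are real-rooted have weakly interlacing zeros. So the zeros $\zeta_j$ of $\cQ(\cdot,-u)$ and $\eta_j$ of $p$ satisfy $\zeta_1\le\eta_1\le\dots\le\zeta_n\le\eta_n$. Also $\zeta_1>0$, since $\cQ(z,-u)>0$ for $z\le0$. Differentiating $\cQ(z,-u)$ at $z=-u$ gives $m_1(u)=\sum_j(u+\zeta_j)^{-1}$. Therefore
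\begin{equation}\label{inter}
0\le um_1(u)-\sum_j\frac u{u+\eta_j}\le1 .
\end{equation}

We estimate the last sum from ratios of consecutive coefficients, in the spirit of the finite $S$-transform \cite{AFPU}. By \cite{KZ}, $\prod_j(u+\eta_j)$ is proportional to $\sum_ke_ku^k$, where
\[
e_k=\binom nk\frac{n^{mk}}{\prod_{j=1}^m(k+\nu_j)!},\qquad r_k:=\frac{e_{k-1}}{e_k}=\frac{k\prod_{j=1}^m(k+\nu_j)}{n^m(n-k+1)} .
\]
After normalization, the weights $e_ku^k$ form the law of a sum of independent Bernoulli variables with means $u/(u+\eta_j)$. By Darroch's theorem \cite{Darroch}, a mode $k$ of such a sum is within $1$ of its mean. It satisfies $r_k\le u\le r_{k+1}$, where $r_0=0$ and $r_{n+1}=\infty$. Put $\chi(q)=q^{m+1}/(1-q)$, with $\chi=\infty$ on $[1,\infty)$. Then
\[
\chi\Big(\frac{j-1}n\Big)\le r_j\le\chi\Big(\frac{j+\max_i\nu_i}n\Big),\qquad1\le j\le n .
\]
Hence $k=n\chi^{-1}(u)+\Or(1)$, which equals $u\tilde m_1(u)+\Or(1)$ by \eqref{FC}. With \eqref{inter}, this proves the lemma.
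\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gin}]
For $v>16u$ we have $\frac u{u+v}\le\frac18\cdot\frac{16u}{16u+v}$. Applying Lemma \ref{lem:FC} at $u=A/c_n$ and at $16u$, we get
\[
\liminf_{n\to\infty}\E\,\#\{j:c_nx_j\le16A\}\ge\tfrac12A^{1/(m+1)}-C .
\]
So \eqref{W} holds, and $N\to\infty$.

We pass to the normalization \eqref{norm}, which does not affect Lemma \ref{lem:FC}. Then $u\to\infty$ and $t\to0$. By \eqref{phi} and the lemma, the convex function
\[
\Phi(w)=m_2w+\tilde m_1(u+w)-m_1=\phi'(w)+\Or\Big(\frac1{u+w}\Big)
\]
tends to $w^2$ locally uniformly on $\R$. Its minimizer is $\tilde u-u$ and its minimum is $(a-\tilde a)/t$, so both tend to $0$. By \eqref{phi} for the measure $n\mu$,
\[
\Phi(\tilde u-u+1)-\Phi(\tilde u-u)=\tilde m_3(\tilde u)\big(1+\Or(1/\tilde u)\big).
\]
The left hand side tends to $1$. Hence $\tilde\ell\sim\ell$ and $\tilde N\sim N$.

It follows that $\tilde a-\tilde\ell x=a-\ell x'$ with $x'=(a-\tilde a)/\ell+x\tilde\ell/\ell\to x$. Moreover,
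\[
tm_1-t\tilde m_1(\tilde u)=(\tilde a-a)+(\tilde u-u)\to0,
\]
and so $\varphi(x')-\varphi(y')=\tilde\varphi(x)-\tilde\varphi(y)+o(1)$, locally uniformly. Both limits in the theorem now follow from Theorem \ref{thm:rate}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AH} A. Aggarwal and J. Huang, Edge rigidity of Dyson Brownian motion with general initial data, arXiv:2308.04236.
\bibitem{Ahn} A. Ahn, Airy point process via supersymmetric lifts, arXiv:2009.06839.
\bibitem{ASW} G. Akemann, E. Strahov, and T.R. W\"urfel, Averages of products and ratios of characteristic polynomials in polynomial ensembles, \emph{Ann. Henri Poincar\'e} \textbf{21} (2020), 3973--4002.
\bibitem{AFPU} O. Arizmendi, K. Fujie, D. Perales, and Y. Ueda, $S$-transform in finite free probability, arXiv:2408.09337.
\bibitem{Biane} P. Biane, On the free convolution with a semi-circular distribution, \emph{Indiana Univ. Math. J.} \textbf{46} (1997), 705--718.
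\bibitem{Borodin} A. Borodin, Biorthogonal ensembles, \emph{Nuclear Phys. B} \textbf{536} (1999), 704--732.
\bibitem{BC} A. Borodin and I. Corwin, Macdonald processes, \emph{Probab. Theory Related Fields} \textbf{158} (2014), 225--400.
\bibitem{BOS} A. Borodin, G. Olshanski, and E. Strahov, Giambelli compatible point processes, \emph{Adv. in Appl. Math.} \textbf{37} (2006), 209--248.
\bibitem{BD} J. Breuer and M. Duits, The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles, arXiv:1301.2061.
\bibitem{CP} M. Capitaine and S. P\'ech\'e, Fluctuations at the edges of the spectrum of the full rank deformed GUE, \emph{Probab. Theory Related Fields} \textbf{165} (2016), 117--161.
\bibitem{CC} C. Charlier and T. Claeys, Global rigidity and exponential moments for soft and hard edge point processes, \emph{Probab. Math. Phys.} \textbf{2} (2021), 363--417.
\bibitem{CD} T. Claeys and A. Doeraene, Gaussian perturbations of hard edge random matrix ensembles, arXiv:1601.00511.
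\bibitem{CKW} T. Claeys, A.B.J. Kuijlaars, and D. Wang, Correlation kernels for sums and products of random matrices, \emph{Random Matrices Theory Appl.} \textbf{4} (2015), 1550017.
\bibitem{CZ} T. Claeys and J. Zhang, Biorthogonal ensembles of derivative type, arXiv:2601.18427.
\bibitem{Darroch} J.N. Darroch, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} \textbf{35} (1964), 1317--1321.
\bibitem{GFF} T.M. Garoni, P.J. Forrester, and N.E. Frankel, Asymptotic corrections to the eigenvalue density of the GUE and LUE, \emph{J. Math. Phys.} \textbf{46} (2005), 103301.
\bibitem{Hardy} A. Hardy, Polynomial ensembles and recurrence coefficients, arXiv:1709.01287.
\bibitem{HXX} J. Huang, S. Xu, and Y. Xu, Dynamical edge universality and the Airy$_\beta$ line ensemble, arXiv:2611.25364.
\bibitem{JP} H.C. Ji and J. Park, Tracy--Widom limit for free sum of random matrices, arXiv:2110.05147.
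\bibitem{KKS} M. Kieburg, A.B.J. Kuijlaars, and D. Stivigny, Singular value statistics of matrix products with truncated unitary matrices, arXiv:1501.03910.
\bibitem{KZ} A.B.J. Kuijlaars and L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, \emph{Comm. Math. Phys.} \textbf{332} (2014), 759--781.
\bibitem{LY} B. Landon and H.-T. Yau, Edge statistics of Dyson Brownian motion, arXiv:1712.03881.
\bibitem{Mac} I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{NV} T. Neuschel and M. Venker, Boundary asymptotics of non-intersecting Brownian motions: Pearcey, Airy and a transition, arXiv:2212.03816.
\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.
\bibitem{Rahman} M. Rahman, The extreme statistics of some noncolliding Brownian processes, arXiv:2604.03206.
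\bibitem{Shch} T. Shcherbina, On universality of local edge regime for the deformed Gaussian unitary ensemble, \emph{J. Stat. Phys.} \textbf{143} (2011), 455--481.
\end{thebibliography}
\end{document}
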